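\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}

\title{A universal law for the electric field concentration between two adjacent perfect conductors at short wavelengths}
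\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrostatics, the field between two nearly touching perfect conductors is known precisely. We determine its size for the full Maxwell system in three dimensions, when the conductors are large and their distance $\ep$ is small compared with the wavelength $2\pi/k$. For arbitrary smooth convex conductors of positive curvature, the intensity at the narrowest place, averaged over all incident plane waves, is asymptotic to $\frac{\pi}{2k\ep}\Phi(k^2\ep)$. The function $\Phi$ depends only on the relative curvature at that place. The formula is uniform in $k^2\ep\in(0,\infty)$, and it joins the electrostatic blow-up rate to the law for parallel plates. We also prove that only waves of grazing incidence contribute.
\end{abstract}

\noindent{\footnotesize {\bf Mathematics subject classification: 35Q61, 35B40, 78A45}}

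\section{Introduction and statement of results}

Two perfect conductors $D_1$ and $D_2$ occupy bounded convex regions of $\R^3$ whose boundaries are $C^\infty$ and have positive Gauss curvature. Their distance is $\ep>0$, and $\Omega=\R^3\setminus\overline{D_1\cup D_2}$. A plane wave with wave number $k$, direction $\omega\in S^2$ and polarization $p\perp\omega$ produces the electric field $E=E(\Bx;\omega,p)$ which solves
\begin{equation}\label{maxwell}
\begin{cases}
\curl\curl E-k^2E=0 &\text{in }\Omega,\\
\nu\times E=0 &\text{on }\p\Omega,\\
E-pe^{ik\omega\cdot\Bx} &\text{satisfies the Silver--M\"uller condition.}
\end{cases}
\end{equation}
Here $\nu$ is the unit normal pointing out of $\Omega$. We ask how large $E$ is in the gap.

For the static problem the generic size is $(\ep|\log\ep|)^{-1}$ \cite{BLY,LY}. Kang, Lim and Yun \cite{KLY} identified the singular term for two equal balls. If the radii are $1$ and $r$ is the distance to the line of centers, it has magnitude
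\begin{equation}\label{static}
\frac{|C_H^\ep|}{|\log\ep|\,(\ep+r^2)},\qquad r\le|\log\ep|^{-2}.
\end{equation}
The factor $C_H^\ep$ is a series over the image charges, so it depends on the conductors as a whole. Such formulas were later obtained for unequal balls \cite{LWX} and for convex conductors \cite{LLY}; see the survey \cite{Kang}.

For waves, estimates of the concentration have been obtained in the quasi-static regime \cite{DFL,HLL}, and at a fixed frequency for high-index particles \cite{ADM}. High-frequency theory, on the other hand, deals with a fixed obstacle. The sharp resolvent estimate for Maxwell's equations outside a nontrapping conductor was proved recently by Oltman, Spence, Wunsch and Zou \cite{OSWZ}. It does not apply here, since the shortest segment between $D_1$ and $D_2$ is a trapped ray. The results on scalar waves outside two convex obstacles \cite{Ikawa,Burq} keep $\ep$ fixed. To our knowledge, no asymptotic formula for the concentration has been proved that is uniform in the frequency and in the distance. We prove one in this paper, for the whole range in which the wavelength is short compared with the conductors and long compared with the gap.

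We first describe the geometry. Write $\Bx=(x,z)\in\R^2\times\R$ and $r=|x|$. Let
$$
D_1=D_1^0-\tfrac\ep2e_3,\qquad D_2=D_2^0+\tfrac\ep2e_3,
$$
where the fixed bodies $D_1^0\subset\{z<0\}$ and $D_2^0\subset\{z>0\}$ touch at the origin. For small $t$ the gap is
$$
G_t=\{r<t,\ -\tfrac\ep2-\varphi_1(x)<z<\tfrac\ep2+\varphi_2(x)\},
$$
and its width is
$$
h(x)=\ep+\varphi_1(x)+\varphi_2(x)=\ep+x\cdot Ax+O(r^3)
$$
with a positive definite matrix $A$. Let $\Sigma=\{0\}\times[-\ep/2,\ep/2]$ be the shortest segment.

We measure the concentration by the mean intensity
$$
I(\Bx)=\frac1{8\pi}\int_{S^2}\sum_{i=1}^2|E(\Bx;\omega,p_i)|^2\,d\omega ,
$$
where $p_1,p_2$ is an orthonormal basis of $\omega^\perp$. Without conductors $I=1$. For a tangential field $g\in L^2(S^2)$ let $E_g=\int_{S^2}E(\cdot\,;\omega,g(\omega))\,d\omega$. This is the total field of a general superposition of plane waves, and $\|g\|^2$ is proportional to the incident power. By the Cauchy--Schwarz inequality and its case of equality,
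\begin{equation}\label{Isup}
8\pi I(\Bx)=\sum_{j=1}^3\sup_{\|g\|=1}|E_g(\Bx)\cdot e_j|^2 .
\end{equation}

Finally, for $\tau>0$ consider the short-range potential
\begin{equation}\label{q}
q_\tau(y)=\frac{3|Ay|^2}{(\tau+y\cdot Ay)^2}-\frac{\tr A}{\tau+y\cdot Ay},\qquad y\in\R^2 .
\end{equation}
Let $\Gamma_\tau(y,y')$ be the outgoing Green function of $-\Delta+q_\tau-1$. Its imaginary part is smooth, and we put
$$
\Phi(\tau)=4\im\Gamma_\tau(0,0).
$$

Our main result reads as follows.

\begin{thm}\label{main}
As $k\to\infty$ and $k\ep\to0$, uniformly for $\Bx\in\Sigma$,
\begin{equation}\label{law}
I(\Bx)=\frac{\pi}{2k\ep}\,\Phi(k^2\ep)\,(1+o(1)).
\end{equation}
The terms $j=1,2$ in \eqref{Isup} are $o(I(\Bx))$. Hence the largest intensity that an incident wave of given power can produce is
$$
\sup_{\|g\|=1}|E_g(\Bx)|^2=\frac{4\pi^2}{k\ep}\,\Phi(k^2\ep)\,(1+o(1)).
$$
\end{thm}

The error is small as soon as $1/k$ and $k\ep$ are small; no other relation between $k$ and $\ep$ is assumed. In contrast with \eqref{static}, the conductors enter \eqref{law} only through $A$, and every pair of conductors concentrates the field. The next theorem makes the formula explicit at both ends of the range.

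\begin{thm}\label{main2}
The function $\Phi$ is positive and continuous, and
\begin{equation}\label{Philim}
\lim_{\tau\to\infty}\Phi(\tau)=1,\qquad
\lim_{\tau\to0}\tau(\log\tau)^2\,\Phi(\tau)=4\sqrt{\det A}.
\end{equation}
Consequently there are $k_0,c_0>0$ such that, for $k\ge k_0$, $k\ep\le c_0$ and $\Bx\in\Sigma$,
\begin{equation}\label{twosided}
I(\Bx)\asymp\frac{1+k^2\ep}{k^3\ep^2\log^2\big(e+\frac1{k^2\ep}\big)} .
\end{equation}
Moreover, if $k\to\infty$ and $k^2\ep\to0$, then, uniformly at the points of the gap with $kr\le|\log(k^2\ep)|^{-3}$,
\begin{equation}\label{profile}
I(\Bx)=\frac{2\pi\sqrt{\det A}}{k^3\,\log^2(k^2\ep)\,(\ep+x\cdot Ax)^2}\,(1+o(1)).
\end{equation}
\end{thm}

Thus the electrostatic profile \eqref{static} persists for $k\ll\ep^{-1/2}$, with an explicit amplitude and with $\log(k^2\ep)$ in place of $\log\ep$. For balls of radii $r_1,r_2$ one has $\sqrt{\det A}=(r_1+r_2)/(2r_1r_2)$. At $k\sim\ep^{-1/2}$ the logarithm disappears, and for larger $k$ the curvature is no longer felt. The quantity $3I$ is asymptotic to the Purcell factor of a dipole directed across the gap. For $k^2\ep\to\infty$ it takes the value $3\pi/(2k\ep)$, which is known for two infinite parallel mirrors \cite{MK}.

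The last theorem tells which waves produce the concentration.

\begin{thm}\label{main3}
Let $\delta>0$ and $N>0$. As $k\to\infty$ and $k\ep\to0$,
$$
|E(\Bx;\omega,p)|^2=o(k^{-N})\,I(\Bx)
$$
uniformly for $\Bx\in\Sigma$, $|p|=1$ and $|\omega\cdot e_3|\ge\delta$.
\end{thm}

So all of the concentration comes from directions close to the common tangent plane, and the best plane wave exceeds the mean by an unbounded factor. We do not determine this factor.

The proofs rest on the study of the voltage $V(x)=\int E_3\,dz$ across the gap. Near the contact it nearly solves the equation $\dv(h^{-1}\nabla V)+k^2h^{-1}V=0$ of a radial transmission line, which is familiar in waveguide theory \cite{Marc}. The difficulty is to justify a radiation condition for $V$. A wave leaving the center passes through a region where more and more modes propagate, and is then diffracted by both conductors. We must show that none of it comes back. Morawetz's multiplier gives boundary terms of indefinite sign for perfect conductors (see \cite{OSWZ}). We use instead a multiplier tangent to both walls. It yields an almost monotone quantity of the type introduced by Kato \cite{Kato}, which carries the radiation condition from distances of order $1$ down to distances of order $1/k$. At distances of order $1$ we obtain the radiation condition from the propagation of singularities \cite{Taylor,Yam}.

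Section \ref{sec:gap} rewrites the equations in the gap. Section \ref{sec:out} contains the estimates for waves leaving the gap. The limit of the voltage is found in Section \ref{sec:asymp}, and the three theorems are proved in Section \ref{sec:proof}.

\section{The field equations in the gap}\label{sec:gap}

We put $\tau=k^2\ep$ and $\rho=(\ep+r^2)^{1/2}$. It is enough to prove the theorems along sequences with
\begin{equation}\label{seq}
k\to\infty,\qquad k\ep\to0,\qquad \tau\to\tau_*\in[0,\infty].
\end{equation}
We fix such a sequence and omit its index. Norms without a subscript are $L^2$ norms. The small radius $r_0$ depends only on $D_1^0$ and $D_2^0$. For $r\le r_0$ we have $h\asymp\rho^2$ and $\p_rh\asymp r$.

\subsection{Sources and reciprocity}

A \emph{source} is a field $J\in C^\infty(\overline\Omega)$ with $\dv J=0$ which is supported in $\overline{G_{5/k}}$. Let $E^J$ be the radiating solution of
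\begin{equation}\label{source}
\curl\curl E-k^2E=J\ \text{ in }\Omega,\qquad \nu\times E=0\ \text{ on }\p\Omega .
\end{equation}
It is smooth up to the boundary and divergence free. Define its far field by $E^J\sim\frac{e^{ik|\Bx|}}{4\pi|\Bx|}E^J_\infty(\Bx/|\Bx|)$. Green's formula gives the classical reciprocity and energy identities (see \cite{CK})
\begin{equation}\label{recip}
\int_\Omega J\cdot E(\cdot\,;\omega,p)=p\cdot E^J_\infty(-\omega),\qquad
\im\int_\Omega\bar J\cdot E^J=\frac{k}{16\pi^2}\|E_\infty^J\|^2 .
\end{equation}
It follows that
\begin{equation}\label{dual}
\sup_{\|g\|=1}\Big|\int_\Omega J\cdot E_g\Big|^2=\frac{16\pi^2}{k}\im\int_\Omega\bar J\cdot E^J .
\end{equation}

\subsection{Straightening the gap}

Let $E$ solve \eqref{source} in the gap, with $\dv J=0$. Then $-\Delta E-k^2E=J$. On the walls $E$ is normal and $\dv E=0$, so $\nu\cdot\p_\nu E=-\kappa\,\nu\cdot E$, where $\kappa$ is the surface divergence of $\nu$. Therefore
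\begin{equation}\label{weak}
\int(\nabla E:\nabla\bar F-k^2E\cdot\bar F)+\int_{\p\Omega}\kappa\,E\cdot\bar F=\int J\cdot\bar F
\end{equation}
for every $F$ that is normal on the walls and vanishes for $r\ge r_0$.

Introduce $s\in[0,1]$ by $z=-\frac\ep2-\varphi_1(x)+sh(x)$, and let
$$
\zeta(x,s)=-\nabla\varphi_1+s\nabla(\varphi_1+\varphi_2)=O(r).
$$
The vector $(-\zeta,1)$ is normal to the surface $s=\text{const}$. Choose a rotation $\Theta$, depending smoothly on $\zeta$ and equal to the identity at $\zeta=0$, which maps $e_3$ to the direction of $(-\zeta,1)$. Put
$$
E=h^{-1/2}\Theta w,\qquad F=h^{-1/2}\Theta v,\qquad j=h^{1/2}\Theta^{-1}J,\qquad \cD=(\nabla_x,h^{-1}\p_s).
$$
Since $d\Bx=h\,dx\,ds$, we have $\|w\|=\|E\|$ and $\|j\|=\|J\|$. The boundary condition becomes $w_1=w_2=0$ at $s=0,1$, and the same holds for $v$.

The Cartesian derivatives are $\nabla_x-\zeta h^{-1}\p_s$ and $h^{-1}\p_s$. Also $|\p_s\Theta|+|\nabla h|\le Cr$. Hence
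\begin{equation}\label{grad}
h^{1/2}\Theta^{-1}\nabla E=(\nabla_xw-\zeta h^{-1}\p_sw,\ h^{-1}\p_sw)+Bw,\qquad |\nabla_x^mB|\le C_m\rho^{-1-m}.
\end{equation}
The boundary integral in \eqref{weak} equals $\int h^{-1}\p_s(\beta\,w\cdot\bar v)\,dx\,ds$ for a smooth function $\beta(x,s)$ independent of $\ep$. So \eqref{weak} takes the form
\begin{equation}\label{form}
\int\big(\cD w\cdot\cD\bar v-k^2w\cdot\bar v+Q(w,v)\big)\,dx\,ds=\int j\cdot\bar v\,dx\,ds,
\end{equation}
where
$$
Q(w,v)=M_0\cD w\cdot\cD\bar v+M_1w\cdot\cD\bar v+\cD w\cdot M_1\bar v+M_2w\cdot\bar v .
$$
The coefficients are real, $M_0$ and $M_2$ are symmetric, and
\begin{equation}\label{coef}
|M_0|\le Cr,\qquad|\nabla_x^mM_0|\le C_m,\qquad|\nabla_x^mM_i|\le C_m\rho^{-i-m}\quad(i=1,2).
\end{equation}

For small $r_0$, the choice $v=\phi(x)^2w$ with a compactly supported $\phi\ge0$ gives
\begin{equation}\label{cacc}
\|\phi\,\cD w\|\le C\big\|(k\phi+\rho^{-1}\phi+|\nabla\phi|)\,w\big\|+Ck^{-1}\|\phi j\| .
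\end{equation}
We split $w=w^0e_3+w^\perp$ with $w^0=\int_0^1w_3\,ds$. Each component of $w^\perp$ either vanishes at $s=0$ or has mean zero. Thus, for each $x$,
\begin{equation}\label{poinc}
\sup_s|w^\perp|\le\|\p_sw\|_{L^2(ds)} .
\end{equation}

\subsection{The voltage}

Let $V(x)=\int E_3\,dz$, the integral being taken across the gap. Then
\begin{equation}\label{Vw}
h^{-1/2}V=\int_0^1(\Theta w)_3\,ds=w^0+O(r)\|w\|_{L^2(ds)} .
\end{equation}
In the variable $y=kx$ we define
$$
U(y)=\frac{V(x)}{\sqrt{1+\tau}},\qquad b(y)=\frac{k^2h(x)}{1+\tau},\qquad f(y)=\frac{\sqrt{1+\tau}}{k^4h(x)}\int J_3\,dz .
$$
On bounded sets $b=(1+O(k^{-1}))(\tau+y\cdot Ay)/(1+\tau)$. So $b$ converges to
$$
b_*=\frac{\tau_*+y\cdot Ay}{1+\tau_*}\qquad(b_*=1\text{ if }\tau_*=\infty).
$$
We let $m$ denote the mean of $U$ over the disk $|y|<\sqrt\tau$.

\begin{lem}\label{lem:V}
Fix $R\ge1$. Let $E$ solve \eqref{source} in $G_{2R/k}$ with $\dv J=0$, and let $\sM=\|E\|_{G_{2R/k}}+k^{-2}\|J\|_{G_{2R/k}}$. The following hold, with constants depending on $R$.
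\begin{itemize}
\item[\rm(i)] $\int_{|y|<R}b^{-1}(|U|^2+|\nabla U|^2)\,dy\le C\sM^2$ and $\|b^{1/2}f\|\le k^{-2}\|J\|$.
\item[\rm(ii)] $\|E-h^{-1}Ve_3\|_{G_{R/k}}=o(1)\sM$, and $\|h^{-1}V\|_{G_{R/k}}^2=\int_{|y|<R}b^{-1}|U|^2dy$.
\item[\rm(iii)] For $\Psi\in H^1_0(\{|y|<R\})$,
\begin{equation}\label{red}
\Big|\int\frac{\nabla U\cdot\nabla\Psi-U\Psi}{b}\,dy-\int f\Psi\,dy\Big|\le\frac{C\sM}{k}\|\Psi\|_{H^1}.
\end{equation}
\item[\rm(iv)] If $\tau\le1$, then $\int_{|y|<R}b^{-2}|U-m|^2\,dy\le C\sM^2$.
\end{itemize}
\end{lem}

\begin{proof}
Testing \eqref{source} with $\chi^2\bar E$, where $\chi$ is a cutoff on the scale $1/k$, gives $\|\curl E\|_{G_{R/k}}\le Ck\sM$. Write $E=(E',E_3)$. On both walls $E'+\zeta E_3=0$. Hence
\begin{equation}\label{gradV}
\nabla V=\int(\nabla_xE_3-\p_zE')\,dz=\int e_3\times\curl E\,dz .
\end{equation}
Now (i) and the identity in (ii) follow from the Cauchy--Schwarz inequality and a change of variables.

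Apply \eqref{cacc} with $\phi=\chi h$. On the support of $\chi$, both $kh$ and $\rho$ tend to zero, and $h/\rho+|\nabla h|\le C\rho$. So $\|h\cD w\|_{G_{R/k}}=o(1)\sM$. Together with \eqref{poinc} and \eqref{Vw}, this proves (ii).

For (iii), let $\psi(x)=\sqrt{1+\tau}\,\Psi(kx)$. The field $F=\psi\nabla s=\psi h^{-1}(-\zeta,1)$ is normal on the walls, and $\curl F=\nabla\psi\times\nabla s$. Insert it in
$$
\int(\curl E\cdot\curl F-k^2E\cdot F-J\cdot F)=0 .
$$
By \eqref{gradV}, the terms without $\zeta$ add up to $k^2$ times the expression inside the absolute value in \eqref{red}. The remaining terms are bounded by
$$
C\int\frac rh\big(|\curl E||\nabla\psi|+(k^2|E|+|J|)|\psi|\big)d\Bx
\le Ck\sM\Big(\int\frac{|y|^2}{b}(|\nabla\Psi|^2+|\Psi|^2)\,dy\Big)^{1/2}.
$$
Since $|y|^2\le Cb$ for $|y|\le R$, we obtain (iii).

If $\tau\le1$, then $b\asymp\tau+|y|^2$. Integrating by parts with $\dv(y/|y|^4)=-2/|y|^4$, we find
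$$
\int_{\sqrt\tau<|y|<R}\frac{|U-m|^2}{|y|^4}\le C\int_{\sqrt\tau<|y|<R}\frac{|\nabla U|^2}{|y|^2}+\frac{C}{\tau^{3/2}}\int_{|y|=\sqrt\tau}|U-m|^2 .
$$
The Poincar\'e and trace inequalities in the disk $|y|<\sqrt\tau$ and (i) then give (iv).
\end{proof}

\begin{lem}\label{lem:pt}
Let $E$ solve \eqref{source} in $G_{4/k}$ with $J=0$, and let $\|E\|_{G_{4/k}}\le1$. Put $\ell=\min(\rho,1/k)$. Then, for $r\le1/k$,
$$
|E-h^{-1}Ve_3|\le C\rho\,\ell^{-2},\qquad |V|+\ell|\nabla V|\le C\rho\,\ell^{-1}.
$$
\end{lem}

\begin{proof}
Fix $x_0$, and evaluate $\rho$, $\ell$ and $h_0=h(x_0)$ there. On the disk $|x-x_0|<\ell/2$ put $x=x_0+\ell x'$. By \eqref{coef} and $k\ell\le1$, the form in \eqref{form} becomes uniformly elliptic with respect to $(\nabla_{x'},\ell h_0^{-1}\p_s)$. Its coefficients and all their $x'$-derivatives are uniformly bounded.

The boundary conditions are preserved by $x$-derivatives. We can therefore differentiate the equation in $x$ and apply the Caccioppoli inequality repeatedly. This gives $\|\nabla_x^nw\|+\ell\|\cD\nabla_x^nw\|\le C_n\ell^{-n}$ over the disk of radius $\ell/4$. By the Sobolev inequality in $x$, at the point $x_0$,
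$$
\|w\|_{L^2(ds)}+\ell\|\nabla_xw\|_{L^2(ds)}\le C\ell^{-1},\qquad\|\p_sw\|_{L^2(ds)}\le Ch_0\ell^{-2}.
$$
The lemma follows from \eqref{poinc} and \eqref{Vw}.
\end{proof}

\section{Properties of waves leaving the gap}\label{sec:out}

Throughout this section $E=E^J$ for a sequence of nonzero sources. We fix a ball $\cB$ centered at the origin which contains $\overline{D_1^0\cup D_2^0}$, and we let $\Omega_0=\R^3\setminus\overline{D_1^0\cup D_2^0}$.

We use the following theorem of Taylor \cite{Taylor} and Yamamoto \cite{Yam}. Consider a solution of the homogeneous time-dependent Maxwell equations near a smooth perfectly conducting boundary. Its wave front set, taken up to the boundary, is a union of generalized rays. Outside a convex body of positive curvature these rays are straight lines, which are reflected specularly when they meet the boundary transversally and go straight on when they meet it tangentially.

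\begin{lem}\label{lem:wf}
Normalize $\|E\|_{\Omega\cap\cB}=1$. The following hold along a subsequence.
\begin{itemize}
\item[\rm(i)] For each fixed $t\in(0,r_0]$,
$$
\|\nabla_xE-ik\tfrac xr\otimes E\|_{G_t\setminus G_{t/2}}+\|\p_zE\|_{G_t\setminus G_{t/2}}=o(k).
$$
\item[\rm(ii)] $\|E\|_{(\Omega\cap\cB)\setminus G_{r_0}}\le C\big\||E|+k^{-1}|\nabla E|\big\|_{G_{r_0}\setminus G_{r_0/2}}+o(1)$.
\item[\rm(iii)] For each $\delta>0$, $E^J_\infty(\omega)=O(k^{-\infty})$ uniformly for $|\omega\cdot e_3|\ge\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\chi_0\in C_c^\infty(\cB)$ be equal to $1$ near the conductors. The Cartesian components of $E$ satisfy the Sommerfeld condition. Hence
\begin{equation}\label{free}
(1-\chi_0)E=R_0(k)[\Delta,\chi_0]E,
\end{equation}
where $R_0(k)$ is the free outgoing Helmholtz resolvent. Recall that $R_0(k)=O(k^{-1})$ from $L^2_{\rm comp}$ to $L^2_{\rm loc}$ \cite{DZ}. So $E$ is bounded in $L^2_{\rm loc}$. The kernel of $R_0(k)$ also shows that, outside $\overline\cB$, the semiclassical wave front set of $E$ contains only points with $\Bx\cdot\xi>0$.

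Restore the index for a moment, and pass to a subsequence with $k_{n+1}\ge2k_n$. Following a standard device (see \cite{Lebeau}), consider the time-dependent solution
$$
\mathcal E=\sum_nk_n^{-1}e^{-ik_nt}E_n .
$$
Near a point of $\p D_j^0\setminus\{0\}$ we first translate $E_n$ by $\pm\ep_ne_3/2$, so that all terms are defined in the same region. Near any point other than the origin, all but finitely many terms solve the homogeneous equations, and we discard the others.

Since the frequencies are lacunary, each $E_n$ is recovered from $\mathcal E$, up to $O(k_n^{-\infty})$, by a localized Fourier transform in time. So the wave front set of $\mathcal E$ does not depend on time, and we denote its part at unit frequency by $\WF(E)$. At interior points it is the semiclassical wave front set of the sequence, which is not changed by translations tending to zero. Near a point over which it is empty, $E=O(k^{-\infty})$ with all derivatives, up to the boundary. By the theorem quoted above, $\WF(E)$ is a union of rays of $\overline{\Omega_0}\setminus\{0\}$.

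We claim that
\begin{equation}\label{radial}
\WF(E)\subset\{z=0,\ \xi=(x/r,0)\}.
\end{equation}
Follow a ray of $\WF(E)$ backwards at unit speed, and put $\mu=\Bx\cdot\xi=\frac12\frac d{dt}|\Bx|^2$. Consecutive reflections occur on different bodies, so they are locally finite away from the origin. Between reflections $\mu'=1$. At a reflection $\mu$ increases strictly, because the origin lies on both bodies, and so $-\nu\cdot\Bx>0$ at all their other boundary points.

Suppose that the backward ray stays away from the origin. Then it exists for all negative times, $\mu\to-\infty$ and $|\Bx|\to\infty$. This contradicts the consequence of \eqref{free} noted above. Since $|\Bx|^2$ is convex in time, the backward ray must therefore tend to the origin, and $\mu>0$ along it. The quantity $|\Bx|^2-\mu^2\ge0$ is constant between reflections, decreases strictly at each reflection, and tends to zero at the origin. So it vanishes identically, and the ray is a straight segment issuing from the origin. Such a segment avoids both bodies only if it lies in $\{z=0\}$. This proves \eqref{radial}.

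The plane $z=0$ meets the bodies only at the origin. Hence $E=O(k^{-\infty})$ near the walls, away from the origin. In the interior, the symbol $\xi-(x/r,0)$ vanishes on $\WF(E)$, and $E$ is bounded in $L^2$. This gives (i).

For (ii), let $\chi$ vanish in $G_{r_0/2}$ and equal $1$ outside $G_{r_0}$. Let $\chi_1$ vanish near the walls on the support of $\chi$, and equal $1$ near $\{z=0,\ r\ge r_0/2\}$ and outside $\cB$. Then $\chi\chi_1E$, extended by zero, is outgoing in $\R^3$, and
$$
(\Delta+k^2)(\chi\chi_1E)=\chi_1[\Delta,\chi]E+O(k^{-\infty}).
$$
The bound for $R_0(k)$ gives (ii).

By \eqref{free}, $E^J_\infty(\omega)=\int e^{-ik\omega\cdot\Bx}[\Delta,\chi_0]E\,d\Bx$. So (iii) follows from \eqref{radial}.
\end{proof}

We now carry this information to the center of the gap. Let $R_1\ge10$ be a large constant to be fixed below, and put
$$
a=R_1/k,\qquad \sN=k^3\|E\|_{G_{4a}}^2+k^{-1}\|J\|^2 .
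$$
Use polar coordinates $(r,\theta)$ for $x$, and let $u=r^{1/2}w$. From now on in this section $\cD u=(u_r,u_\theta/r,u_s/h)$. Let $\langle\cdot\rangle$ denote the integral with respect to $d\theta\,ds$ at fixed $r$, and define
$$
\se=\langle|\cD u|^2+k^2|u|^2\rangle,\qquad
\sT=\Big\langle\frac{|u_\theta|^2}{r^2}+\frac{|u_s|^2}{h^2}\Big\rangle,\qquad
\sS=\langle|u_r-iku|^2\rangle .
$$
These are the energy, its transverse part, and the defect in the Sommerfeld condition. The following lemma is the key step of the paper.

\begin{lem}\label{lem:key}
Along a subsequence, $k^2\|E\|^2_{\Omega\cap\cB}\le C\sN$. Moreover, for every fixed $R\ge2R_1$,
\begin{equation}\label{key}
\limsup\frac{k^3\|E\|^2_{G_{R/k}}}{\sN}\le CR,\qquad
\limsup\frac1\sN\int_{2a}^{R/k}\sS\,\frac{dr}r\le C,
\end{equation}
where $C$ does not depend on $R$.
\end{lem}

\begin{proof}
We normalize $\|E\|_{\Omega\cap\cB}=1$ and take the subsequence of Lemma \ref{lem:wf}. In Steps 1--3, $C$ does not depend on $r_0$ or $R_1$, while $C'$ may.

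\emph{Step 1: two identities.} For $r\ge a/2$ there is no source, and \eqref{form} reads $\int\langle\cL(u,v)\rangle\,dr=0$ with
$$
\cL(u,v)=\cD u\cdot\cD\bar v-k^2u\cdot\bar v+\tilde Q(u,v).
$$
The form $\tilde Q$ has the same structure as $Q$. Its three coefficients are $O(r)$, $O(r^{-1})$, $O(r^{-2})$, and their $r$-derivatives are $O(1)$, $O(r^{-2})$, $O(r^{-3})$. Let $\p_r\cL$ be the form obtained by differentiating all coefficients of $\cL$, including the factors $1/r$ and $1/h$ in $\cD$. Put
$$
\eta(r)=1+\frac1{kr^2}.
$$
Since $kr\ge1$ and $|\p_rh|/h\le C/r$, we have
\begin{equation}\label{Qsmall}
|\langle\tilde Q(u,u)\rangle|\le Cr\eta\,\se,\qquad|\langle\p_r\tilde Q(u,u)\rangle|\le C\eta\,\se .
\end{equation}

Let $\mathfrak p=u_r+O(r|\cD u|+|u|/r)$ be the coefficient of $\bar v_r$ in $\cL(u,v)$. Define
$$
\sF=2k\im\langle\mathfrak p\cdot\bar u\rangle,\qquad
\sP=\langle2\re(\mathfrak p\cdot\bar u_r)-\cL(u,u)\rangle .
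$$
Take $v=\phi(r)w$ in \eqref{form}, with $\phi=1$ on the support of the source. The imaginary part shows that $\sF$ is constant and
\begin{equation}\label{flux}
\sF=2k\im\int\bar J\cdot E\le\sN .
\end{equation}
Next take $v=\phi(r)u_r$, with $\phi$ supported where there is no source. This is allowed because $\p_r$ is tangent to the walls $s=0,1$. Since
$$
2\re\cL(u,\phi u_r)=\phi\,\frac{d}{dr}\cL(u,u)-\phi\,(\p_r\cL)(u,u)+2\phi'\re(\mathfrak p\cdot\bar u_r),
$$
we get $\sP'=-\langle(\p_r\cL)(u,u)\rangle$. By \eqref{Qsmall} and $\p_rh/h\ge cr/\rho^2$,
\begin{equation}\label{mono}
\sP'\ge\frac2r\Big\langle\frac{|u_\theta|^2}{r^2}\Big\rangle+\frac{cr}{\rho^2}\Big\langle\frac{|u_s|^2}{h^2}\Big\rangle-C\eta\,\se .
\end{equation}
The definitions also give
\begin{equation}\label{alg}
\sP=\se-2\sT+O(r\eta)\se,\qquad \se=\sF+\sS+\sT+O(r\eta)\se .
\end{equation}

Let $\gamma=r_0+1/R_1$. Then $r\eta\le\gamma$ on $[a,r_0]$, and $\int_a^{r_0}\eta\,dr\le\gamma$. For small $\gamma$, \eqref{alg} yields
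\begin{equation}\label{alg2}
|\sP|\le2\se,\qquad\se\le2\sP+4\sT,\qquad\se\le2(\sF+\sS+\sT).
\end{equation}

\emph{Step 2: the region $r\le\sqrt\ep$.} Here the second term in \eqref{mono} degenerates, and we use instead that the higher modes are evanescent. Suppose $\sqrt\ep>2a$. Let $\chi$ be supported in $(a,2\sqrt\ep)$, with $\chi=1$ on $[2a,\sqrt\ep]$ and $|\chi'|\le C/r$. Take $v=r^{-1}\chi^2u^\perp$.

Since $h$ does not depend on $s$, the mean $u^0e_3$ drops out of $\langle\cD u\cdot\cD\bar v-k^2u\cdot\bar v\rangle$. The term containing $(\chi^2/r)'$ and the term $\langle\tilde Q(u,v)\rangle$ are $O(\eta\,\se)$. Thus
$$
\int\frac{\chi^2}r\langle|\cD u^\perp|^2-k^2|u^\perp|^2\rangle\,dr\le C\int_a^{2\sqrt\ep}\eta\,\se\,dr .
$$
On the support of $\chi$ we have $kh\le Ck\ep\to0$. By \eqref{poinc} we conclude that
\begin{equation}\label{evan}
\int_{2a}^{\sqrt\ep}\Big\langle\frac{|u_s|^2}{h^2}\Big\rangle\frac{dr}r\le C\int_a^{2\sqrt\ep}\eta\,\se\,dr .
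\end{equation}

\emph{Step 3: absorption.} By \eqref{cacc}, $\int_a^{2a}\se\,dr\le C'\sN/k$. So $\int_a^{2a}\eta\,\se\,dr\le C'\sN$, and $|\sP(a')|\le C'\sN$ for some $a'\in[a,2a]$. For $t\in[r_0/2,r_0]$ put
$$
X=\int_{2a}^t\sT\,\frac{dr}r,\qquad Z=\int_{2a}^t\eta\,\se\,dr .
$$
Integrate \eqref{mono} over $[r,t]$ and over $[a',t]$. Using \eqref{evan}, and $r/\rho^2\ge1/(2r)$ for $r\ge\sqrt\ep$, we obtain
$$
\sup_{[2a,t]}\sP\le2\se(t)+CZ,\qquad X\le C(\se(t)+Z)+C'\sN .
$$
The middle inequality in \eqref{alg2} then gives $Z\le C\gamma(\se(t)+Z+X)$. We now fix $r_0$ and $R_1$ so that $\gamma$ is small enough to absorb $Z$. It follows that
\begin{equation}\label{abs}
\sup_{[2a,t]}\sP+X+Z\le C'(\se(t)+\sN).
\end{equation}

\emph{Step 4: the outer end.} By Lemma \ref{lem:wf}(i) and \eqref{grad}, for each fixed $t\in(0,r_0]$,
\begin{equation}\label{mouth}
\int_{t/2}^t(\sS+\sT)\,dr=o(k^2).
\end{equation}
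With \eqref{flux} and \eqref{alg2}, this gives $\int_{r_0/2}^{r_0}\se\,dr\le C\sN+o(k^2)$. Choose $t$ in \eqref{abs} where $\se$ does not exceed its mean over $[r_0/2,r_0]$. Since $\eta\ge1$, we get $\int_{2a}^{r_0}\se\,dr\le C\sN+o(k^2)$. Lemma \ref{lem:wf}(ii) now shows that
$$
k^2=k^2\|E\|^2_{\Omega\cap\cB}\le C\sN+o(k^2).
$$
This proves the first assertion. In particular, the terms $o(k^2)$ are $o(\sN)$. From \eqref{alg2} and \eqref{abs},
\begin{equation}\label{final}
\se\le C\sN+4\sT\ \text{ on }[2a,r_0/2],\qquad\int_{2a}^{r_0/2}\sT\,\frac{dr}r\le C\sN .
\end{equation}
These imply the first bound in \eqref{key}.

\emph{Step 5: the radiation condition.} Fix $t\le r_0/2$. By \eqref{mouth} there is $t'\in[t/2,t]$ with $(\sS+\sT)(t')=o(\sN)$. By \eqref{alg},
\begin{equation}\label{PF}
\sP-\sF=\sS-\sT+O(r\eta)\se .
\end{equation}
Hence $\sP(t')-\sF\le(Ct+o(1))\sN$. For $2a\le r\le t/2$, \eqref{mono} and \eqref{final} give
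$$
\sP(r)\le\sP(t')+C\int_r^{t'}\eta\,\se\le\sP(t')+C\Big(t+\frac1{kr}\Big)\sN .
$$
Using \eqref{PF} and \eqref{final} once more, we arrive at
$$
\sS(r)\le C\sT(r)+C\Big(t+\frac1{kr}+o(1)\Big)\sN .
$$
Integrate this against $dr/r$ over $[2a,R/k]$. By \eqref{final}, the second upper limit in \eqref{key} is at most $C(1+t\log R)$. Letting $t\to0$ finishes the proof.
\end{proof}

\section{Asymptotic behavior of the voltage}\label{sec:asymp}

The limit of \eqref{red} is the equation
\begin{equation}\label{limit}
-\dv(b_*^{-1}\nabla U)-b_*^{-1}U=f\quad\text{in }\R^2 .
\end{equation}
If $\tau_*=0$, we impose it only for $y\ne0$, and we require in addition that
\begin{equation}\label{origin}
\int_{|y|<1}\Big(\frac{|\nabla U|^2}{|y|^2}+\frac{|U|^2}{|y|^4}\Big)dy<\infty .
\end{equation}
The function $W=b_*^{-1/2}U$ solves $(-\Delta+q_{\tau_*}-1)W=b_*^{1/2}f$, with $q_{\tau_*}$ given by \eqref{q} and $q_\infty=0$. We call $U$ \emph{outgoing} if
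$$
\frac1R\int_{1<|y|<R}|\p_{|y|}W-iW|^2\,dy\to0\quad\text{as }R\to\infty .
$$

For real $f\in C_c^\infty(\R^2)$ and large $R$, Green's formula gives
\begin{equation}\label{limflux}
\im\int_{|y|=R}\bar W\,\p_{|y|}W=\im\int fU\,dy .
\end{equation}
When $\tau_*=0$, the origin contributes nothing because of \eqref{origin}. If $U$ is outgoing and the flux in \eqref{limflux} vanishes, then $R^{-1}\int_{1<|y|<R}|W|^2\to0$. Since $q_{\tau_*}=O(|y|^{-2})$, the Rellich--Kato theorem (\cite{Kato}, \cite[Chapter 14]{Hor}) then implies that $W=0$ for large $|y|$.

By unique continuation, \eqref{limit} therefore has at most one outgoing solution. We denote it by $U_f$. For $\tau_*>0$ it is given by
\begin{equation}\label{Uf}
U_f(y)=b_*(y)^{1/2}\int\Gamma_{\tau_*}(y,y')\,b_*(y')^{1/2}f(y')\,dy' .
\end{equation}
The same argument shows that $\Phi>0$. Indeed, $\Phi(\tau)/4$ is the flux of $\Gamma_\tau(\cdot,0)$, which is outgoing and does not vanish identically. We set $\Phi(\infty)=1$, in agreement with the free Green function $\frac i4H_0^{(1)}(|y-y'|)$.

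Let $U_g$ be the rescaled voltage of $E_g$. The aim of this section is the following proposition.

\begin{prop}\label{prop}
The following hold along the sequence \eqref{seq}.
\begin{itemize}
\item[\rm(i)] $\|E_g\|_{G_{4/k}}\le Ck^{-3/2}\|g\|$.
\item[\rm(ii)] For real $f\in C_c^\infty(\{|y|<2\})$,
$$
k^3\sup_{\|g\|=1}\Big|\int fU_g\,dy\Big|^2\longrightarrow16\pi^2\im\int fU_f\,dy .
$$
\item[\rm(iii)] For all $\delta,N>0$, $\|E(\cdot\,;\omega,p)\|_{G_{4/k}}=o(k^{-N})$ uniformly for $|p|=1$ and $|\omega\cdot e_3|\ge\delta$.
\end{itemize}
\end{prop}

Its proof uses the next lemma, which excludes resonances of the gap.

\begin{lem}\label{lem:apriori}
For every sequence of sources, $\|E^J\|_{G_{4a}}\le Ck^{-2}\|J\|$. If $J=k^4(1+\tau)^{-1/2}f(kx)e_3$ in the gap, with $f$ as in Proposition \ref{prop}{\rm(ii)}, then the rescaled voltage of $E^J$ converges to $U_f$ weakly in $H^1_{\rm loc}$.
\end{lem}

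When $\tau_*=0$, the field at the center has to be recovered from values of $U$ at $|y|\sim1$. With the Bessel functions $J_1$ and $Y_1$, let
$$
\psi_0(y)=-\tfrac\pi2|y|\,Y_1(|y|),\qquad\psi_1(y)=\tfrac\pi2|y|\,J_1(|y|).
$$
For $b_*=y\cdot Ay$ and radial $U$, the homogeneous equation \eqref{limit} reduces to $U''-|y|^{-1}U'+U=0$. Both functions solve it. Also $\psi_0(0)=1$ and $|\nabla\psi_0|\le C|y|\,|\log|y||$ near the origin. Let $\Psi_0=\chi\psi_0$, where $\chi\in C_c^\infty(\{|y|<1\})$ equals $1$ near the origin, and let
$$
f_0=-\dv(b_*^{-1}\nabla\Psi_0)-b_*^{-1}\Psi_0\qquad(y\neq0).
$$
Then $f_0$ is real, smooth and supported in an annulus.

\begin{lem}\label{lem:center}
Let $\tau_*=0$, and let $E$ be as in Lemma \ref{lem:pt}. Then, uniformly in $E$ and for $kr\le|\log\tau|^{-3}$,
\begin{equation}\label{center}
E(\Bx)=\frac{\sqrt{\det A}}{\pi|\log\tau|\,h(x)}\Big(e_3\int f_0U\,dy+o(1)\Big).
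\end{equation}
Furthermore,
\begin{equation}\label{f0}
\im\int f_0U_{f_0}\,dy=\frac{\pi^2}{\sqrt{\det A}} .
\end{equation}
\end{lem}

Both lemmas use the following identity, valid for $\tau_*=0$. It is \eqref{red} with $\Psi=\Psi_0$:
\begin{equation}\label{charge}
m\int\frac{\Psi_0}b=\int\frac{\nabla U\cdot\nabla\Psi_0-(U-m)\Psi_0}{b}-\int f\Psi_0+O(\sM/k).
\end{equation}
A direct computation gives
\begin{equation}\label{cap}
\int\frac{\Psi_0}b=\frac{\pi|\log\tau|}{\sqrt{\det A}}\,(1+o(1)),\qquad\int_{|y|<1}\frac1b\asymp|\log\tau| .
\end{equation}
By Lemma \ref{lem:V}(i) and (iv), the first integral on the right of \eqref{charge} is $O(\sM)$. Its part over $|y|<\delta$ is $O(\delta|\log\delta|\,\sM)$.

\subsection{Proof of Lemma \ref{lem:apriori}}

Consider a sequence of sources for which $\|E^J\|_{G_{4a}}$ and $k^{-2}\|J\|$ are bounded. Assume that either $k^{-2}\|J\|\to0$, in which case we put $f=0$, or $J$ is the particular source in the lemma. We first show that $U$ converges to $U_f$.

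We have $\sN\le Ck^3$. By Lemma \ref{lem:key}, along a subsequence, $\limsup\|E^J\|^2_{G_{R/k}}\le CR$ for every large $R$. By Lemma \ref{lem:V}, a further subsequence of $U$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a solution $U_*$ of \eqref{limit}. If $\tau_*=0$, parts (i) and (iv) of that lemma and \eqref{cap} give $|m|^2|\log\tau|\le C$. So $m\to0$, and \eqref{origin} follows by lower semicontinuity.

By \eqref{Vw}, the functions $k^{-1}w^0(y/k)$ converge to $W=b_*^{-1/2}U_*$ in $L^2_{\rm loc}(\R^2\setminus\{0\})$. Averaging in $s$ does not increase $\sS$. So \eqref{key} and lower semicontinuity give
$$
\int_{|y|<R}|W|^2\le CR,\qquad
\int_{|y|>2R_1}\Big|\p_{|y|}W+\frac W{2|y|}-iW\Big|^2\frac{dy}{|y|}\le C .
$$
Hence $U_*$ is outgoing, and $U_*=U_f$.

Now suppose that the first assertion of the lemma fails. Then there is a subsequence with $\|E^J\|_{G_{4a}}=1$ and $k^{-2}\|J\|\to0$. We have just shown that $U\to0$ in $L^2_{\rm loc}$. We claim that
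\begin{equation}\label{strong}
\int_{|y|<4R_1}b^{-1}|U|^2\to0 .
\end{equation}
This is clear if $\tau_*>0$. If $\tau_*=0$, then
$$
\Big|\int f\Psi_0\Big|\le\|b^{1/2}f\|\,\|b^{-1/2}\Psi_0\|=o(|\log\tau|^{1/2})
$$
for the function $f$ in \eqref{charge}. So \eqref{charge} and \eqref{cap} give $|m|^2|\log\tau|\to0$. By Lemma \ref{lem:V}(iv),
$$
\int_{|y|<\delta}b^{-1}|U|^2\le C(\delta^2+\tau)+C|m|^2|\log\tau|,
$$
and \eqref{strong} follows since $\delta$ is arbitrary.

By Lemma \ref{lem:V}(ii), \eqref{strong} implies $\|E^J\|_{G_{4a}}\to0$, which is a contradiction. This proves the first assertion. The particular source in the lemma is divergence free, and $k^{-2}\|J\|=\|b^{1/2}f\|$ is bounded. So the first part of the proof applies to it. Since the limit is unique, the whole sequence converges. \qed

\subsection{Proof of Proposition \ref{prop}}

Let $E$ be either $E_g$ or $E(\cdot\,;\omega,p)$. Choose a cutoff $\chi(x)$ in the gap, equal to $1$ on $G_{4/k}$ and supported in $r<5/k$, with $|\nabla\chi|\le Ck$. Put $H=\|\chi\curl E\|$. Testing \eqref{maxwell} with $\chi^4\bar E$ gives $k\|\chi^2E\|\le CH$. The field
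$$
J=\curl(\chi^2\curl\bar E)=k^2\chi^2\bar E+2\chi\nabla\chi\times\curl\bar E
$$
is a source with $\|J\|\le CkH$. Since $\nu\times E=0$, we have $\int J\cdot E=H^2$.

If $E=E_g$, then \eqref{dual} and Lemma \ref{lem:apriori} give $H^2\le Ck^{-3/2}\|J\|\,\|g\|$. So $H\le Ck^{-1/2}\|g\|$, and (i) follows.

If $E=E(\cdot\,;\omega,p)$, then $H^2\le|E^J_\infty(-\omega)|$ by \eqref{recip}. By Lemmas \ref{lem:wf}(iii), \ref{lem:key} and \ref{lem:apriori}, along a subsequence this is at most
$$
O(k^{-\infty})\|E^J\|_{\Omega\cap\cB}\le O(k^{-\infty})\|J\| .
$$
So $H=O(k^{-\infty})$ along it. This applies to every subsequence and every choice of $\omega$ and $p$ with $|\omega\cdot e_3|\ge\delta$, which proves (iii).

For (ii), take the particular source of Lemma \ref{lem:apriori}. For any field $E$ with rescaled voltage $U$ we have $\int J\cdot E=k^2\int fU\,dy$. Thus \eqref{dual} reads
$$
k^3\sup_{\|g\|=1}\Big|\int fU_g\Big|^2=16\pi^2\im\int fU,
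$$
where $U$ belongs to $E^J$. Lemma \ref{lem:apriori} gives the limit. \qed

\subsection{Proof of Lemma \ref{lem:center}}

Take any sequence of fields as in the lemma. By Lemma \ref{lem:V} with $R=2$, a subsequence of $U$ converges weakly in $H^1(\{|y|<2\})$ to a function $U_*$. As before $m\to0$, and $U_*$ satisfies \eqref{origin}. The part of the first integral on the right of \eqref{charge} near the origin is uniformly small. So this integral converges to
$$
\int b_*^{-1}(\nabla U_*\cdot\nabla\Psi_0-U_*\Psi_0)=\int f_0U_* .
$$
In the integration by parts the origin contributes nothing, by \eqref{origin}. Since the sequence was arbitrary, \eqref{charge} and \eqref{cap} give, uniformly in $E$,
\begin{equation}\label{m}
m=\frac{\sqrt{\det A}}{\pi|\log\tau|}\Big(\int f_0U+o(1)\Big).
\end{equation}

Let $|y|\le|\log\tau|^{-3}$, and put $\varrho=k\rho=(\tau+|y|^2)^{1/2}\le2|\log\tau|^{-3}$. On the disk of radius $\varrho/2$ about $y$, Lemma \ref{lem:pt} gives $|U|+\varrho|\nabla U|\le C$. By Lemma \ref{lem:V}(iv), the integral of $|U-m|^2$ over this disk is at most $C\varrho^4$.

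Let $\lambda=|U(y)-m|$. Then $|U-m|\ge\lambda/2$ on a disk of radius $c\lambda\varrho$ about $y$. So $\lambda^4\varrho^2\le C\varrho^4$, and
$$
|U(y)-m|\le C\varrho^{1/2}=o(|\log\tau|^{-1}).
$$
Lemma \ref{lem:pt} also gives $h\,|E-h^{-1}Ve_3|\le C\rho=o(|\log\tau|^{-1})$. Together with \eqref{m}, these estimates prove \eqref{center}.

Finally,
$$
U_{f_0}=\Psi_0-(\psi_0+i\psi_1).
$$
Indeed, this function solves \eqref{limit} with $f=f_0$. It is $O(|y|^2)$ near the origin, so \eqref{origin} holds. For $|y|>1$ it equals $-\frac{i\pi}2|y|H_1^{(1)}(|y|)$, so it is outgoing. Write $y=|y|(\cos\theta,\sin\theta)=|y|\hat y$. By \eqref{limflux} and the Wronskian relation $\im(\overline{H_1^{(1)}}H_1^{(1)\prime})(t)=2/(\pi t)$,
$$
\im\int f_0U_{f_0}=\frac\pi2\int_0^{2\pi}\frac{d\theta}{\hat y\cdot A\hat y}=\frac{\pi^2}{\sqrt{\det A}} .
$$
This is \eqref{f0}. \qed

\section{Proofs of Theorems \ref{main}, \ref{main2} and \ref{main3}}\label{sec:proof}

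\noindent{\sl Proof of Theorems \ref{main} and \ref{main2}.} Suppose first that $\tau_*>0$ in \eqref{seq}. Then $\ell\asymp1/k$ in Lemma \ref{lem:pt}. By that lemma and Proposition \ref{prop}(i), for $\|g\|=1$,
\begin{equation}\label{onS}
E_g=\frac{\sqrt{1+\tau}}\ep\,U_g(0)\,e_3+O(\sqrt{k\ep})\ \text{ on }\Sigma,\qquad
|\nabla U_g|\le Ck^{-3/2}\ \text{ for }|y|\le1 .
\end{equation}
Let $f\ge0$ be smooth, with integral $1$ and support in $|y|<\delta$. Then $|U_g(0)-\int fU_g|\le C\delta k^{-3/2}$. By \eqref{Uf}, $\im\int fU_f\to b_*(0)\Phi(\tau_*)/4$ as $\delta\to0$. So Proposition \ref{prop}(ii) gives
$$
k^3\sup_{\|g\|=1}|U_g(0)|^2\to4\pi^2b_*(0)\,\Phi(\tau_*).
$$
Since $b_*(0)=\lim\tau/(1+\tau)$, we deduce from \eqref{onS} that
$$
k\ep\sup_{\|g\|=1}|E_g\cdot e_3|^2\to4\pi^2\Phi(\tau_*),\qquad
k\ep\sup_{\|g\|=1}|E_g\cdot e_j|^2\to0\quad(j=1,2).
$$
By \eqref{Isup}, uniformly on $\Sigma$,
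\begin{equation}\label{case1}
\frac{2k\ep}\pi\,I\to\Phi(\tau_*).
\end{equation}

Suppose next that $\tau_*=0$. Apply Lemma \ref{lem:center} to $k^{3/2}E_g$, which is bounded by Proposition \ref{prop}(i). Then use Proposition \ref{prop}(ii) with $f=f_0$, and \eqref{f0}. For $kr\le|\log\tau|^{-3}$ we obtain
$$
\sup_{\|g\|=1}|E_g\cdot e_3|^2
=\frac{\det A}{\pi^2h^2\log^2\tau}\cdot\frac{16\pi^4}{k^3\sqrt{\det A}}\,(1+o(1))
=\frac{16\pi^2\sqrt{\det A}}{k^3h^2\log^2\tau}\,(1+o(1)),
$$
while the other two components are of smaller order. By \eqref{Isup}, this proves \eqref{profile}. On $\Sigma$ it says that
\begin{equation}\label{case2}
\tau(\log\tau)^2\cdot\frac{2k\ep}\pi\,I\to4\sqrt{\det A}.
\end{equation}

The properties of $\Phi$ follow from these two limits. Let $\tau_n\to\tau_*\in[0,\infty]$ with $0<\tau_n<\infty$. By \eqref{case1} with $\tau$ fixed, we can choose $k_n\ge n(1+\tau_n)$ so large that, for $\ep_n=\tau_n/k_n^2$, the ratio of $2k_n\ep_nI(0)/\pi$ to $\Phi(\tau_n)$ is within $1/n$ of $1$. The sequence $(k_n,\ep_n)$ satisfies \eqref{seq}. Applying \eqref{case1} or \eqref{case2} to it shows that $\Phi$ is continuous and satisfies \eqref{Philim}. Positivity was shown in Section \ref{sec:asymp}.

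Now \eqref{case1} and \eqref{case2} both state that $2k\ep I/(\pi\Phi(\tau))\to1$. Every sequence with $k\to\infty$ and $k\ep\to0$ has a subsequence satisfying \eqref{seq}, so \eqref{law} holds. We have also seen that the terms $j=1,2$ in \eqref{Isup} are negligible. Since $\sup_g|E_g|^2$ lies between $\sup_g|E_g\cdot e_3|^2$ and $8\pi I$, Theorem \ref{main} is proved. Finally,
$$
\Phi(\tau)\asymp\frac{1+\tau}{\tau\log^2(e+1/\tau)}
$$
by positivity, continuity and \eqref{Philim}. This gives \eqref{twosided}. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{main3}.} Let $E=E(\cdot\,;\omega,p)$, and consider a sequence satisfying \eqref{seq}. We use Lemma \ref{lem:pt} if $\tau_*>0$ and Lemma \ref{lem:center} if $\tau_*=0$. With \eqref{twosided}, they give on $\Sigma$
$$
|E|^2\le\frac{C(1+\tau)}{\ep^2\log^2(e+1/\tau)}\,\|E\|^2_{G_{4/k}}\le Ck^3I\,\|E\|^2_{G_{4/k}} .
$$
The theorem follows from Proposition \ref{prop}(iii). \qed

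\begin{thebibliography}{99}\small

\bibitem{ADM} K. Alexopoulos, B. Davies and P. Millien, Non-singular hotspots between closely spaced high-index nanoparticles, arXiv:2607.24204.

\bibitem{BLY} E. S. Bao, Y. Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009).

\bibitem{Burq} N. Burq, Smoothing effect for Schr\"odinger boundary value problems, Duke Math. J. 123 (2004).

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{DFL} Y. Deng, X. Fang and H. Liu, Gradient estimates for electric fields with multiscale inclusions in the quasi-static regime, Multiscale Model. Simul. 20 (2022).

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

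\bibitem{HLL} Y. Hu, H. Li and H. Liu, Mathematical analysis of transverse EM field concentration for adjacent obstacles with nonlocal boundary conditions in the quasistatic regime, arXiv:2604.20171.

\bibitem{Ikawa} M. Ikawa, Decay of solutions of the wave equation in the exterior of two convex obstacles, Osaka J. Math. 19 (1982).

\bibitem{Kang} H. Kang, Quantitative analysis of field concentration in presence of closely located inclusions of high contrast, Proceedings of the International Congress of Mathematicians, 2022.

\bibitem{KLY} H. Kang, M. Lim and K. Yun, Characterization of the electric field concentration between two adjacent spherical perfect conductors, SIAM J. Appl. Math. 74 (2014).

\bibitem{Kato} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959).

\bibitem{Lebeau} G. Lebeau, \'Equation des ondes amorties, in \emph{Algebraic and Geometric Methods in Mathematical Physics}, Kluwer, 1996.

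\bibitem{LLY} H. Li, Y. Y. Li and Z. Yang, Asymptotics of the gradient of solutions to the perfect conductivity problem, Multiscale Model. Simul. 17 (2019).

\bibitem{LWX} H. Li, F. Wang and L. Xu, Characterization of electric fields between two spherical perfect conductors with general radii in 3D, J. Differential Equations 267 (2019).

\bibitem{LY} M. Lim and K. Yun, Blow-up of electric fields between closely spaced spherical perfect conductors, Comm. Partial Differential Equations 34 (2009).

\bibitem{Marc} N. Marcuvitz, \emph{Waveguide Handbook}, McGraw-Hill, 1951.

\bibitem{MK} P. W. Milonni and P. L. Knight, Spontaneous emission between mirrors, Opt. Commun. 9 (1973).

\bibitem{OSWZ} I. Oltman, E. A. Spence, J. Wunsch and Y. J. Zou, Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation, arXiv:2612.07811.

\bibitem{Taylor} M. E. Taylor, Grazing rays and reflection of singularities of solutions to wave equations, Part II (systems), Comm. Pure Appl. Math. 29 (1976).

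\bibitem{Yam} K. Yamamoto, Singularities of solutions to the boundary value problems for elastic and Maxwell's equations, Japan. J. Math. 14 (1988).

\end{thebibliography}

\end{document}
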